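# The conjugation distance in Brauer algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the monoid generated by the diagrams and the parameter $\delta$ of the Brauer algebra $B_r(\delta)$. The equivalence relation on $H$ generated by $uv\sim vu$ has been described by Shalile. We determine, for every $k$ and every $\delta$, which pairs of elements are joined by $k$ such steps. For $\delta\neq0$ they are exactly the pairs which are shift equivalent with lag $k$, and they can be recognized from cyclic words attached to the diagrams. We deduce the diameter of every conjugacy class. For $r\ge2$ the largest diameter is $\lfloor (r-1)/2\rfloor$ if $\delta\ne0$ and $r-2$ if $\delta=0$.

## Introduction

The algebra $B_r(\delta)$ was introduced by Brauer [Br] in the invariant theory of orthogonal and symplectic groups. Its diagrams, multiplied by powers of $\delta$, form a monoid $H$. Characters of $B_r(\delta)$ take the same value on $uv$ and $vu$, so one is led to the equivalence relation on $H$ generated by these pairs, called $(uv,vu)$-conjugacy. In a group a single step from $uv$ to $vu$ reaches every conjugate. In $H$ several steps may be needed.

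For $\delta=1$, the conjugacy classes were studied by Kudryavtseva and Mazorchuk [KM1, KM2]. For arbitrary $\delta$, Shalile [Sh, Corollary 7.2] described them in terms of the cycle type of Ram [Ra]. More recently, Araújo, Bentz, Kinyon, Konieczny, Malheiro and Mercier [A] described this and several other conjugacies in the untwisted Brauer, partial Brauer and partition monoids. These results concern the transitive closure. To our knowledge, neither the single step nor the number of steps between two given elements has been determined, even for $\delta=1$. For matrices over a field the single step is described by a theorem of Flanders [Fl], and the number of steps has been studied for matrix rings [AL] and for monoids related to the plactic monoid [CM].

We solve both problems for $H$. Closing up a diagram produces a collection of cyclic words in two letters ${\uparrow}$ and ${\downarrow}$. For generic $\delta$, Theorem 3.3 shows that two elements are at most $k$ steps apart if and only if their words arise from common words, by inserting Dyck words of height at most $k$ in one case and inverted Dyck words of height at most $k$ in the other. Theorems 4.3 and 4.4 treat all values of $\delta$. The distance can be computed in polynomial time.

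For $\delta\neq0$ we also show that $a$ and $b$ are at most $k\geq1$ steps apart if and only if there are $u,v\in H$ with
$$au=ub,\qquad va=bv,\qquad uv=a^k,\qquad vu=b^k .$$
In the language of Williams [Wi], shift equivalence of lag $k$ implies strong shift equivalence of the same lag. For non-negative integer matrices this fails even if the lag may grow [KR]. For $\delta=1$ the version without control of the lag follows from [A] and [KM2].

In Theorem 5.1 we compute the diameter of every class, and in Proposition 6.1 we show that the distance cannot be read off from Jordan forms in representations. Our proofs do not use the known classification. They recover it, and correct it when $\delta=0$ and $r$ is even, see Remark 4.5.

Some of the ideas come from other areas. Shift equivalences are interleavings in the sense of persistence theory [BSS], and Beurskens, Ophelders, Speckmann and Verbeek [BOSV] identified an interleaving distance of ordered merge trees with the Fréchet distance of curves on a line. Their theorem suggested the equivalence of (ii), (iii) and (v) in Theorem 3.3. Factoring a single intertwiner through its image follows Bauer and Lesnick [BL]. The rounding argument in Proposition 3.7, which keeps the intermediate diagrams on $2r$ dots, is an instance of discrete midpoint convexity [Mu].

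## 1. Preliminaries

### 1.1. Diagrams and monoids

For finite sets $X$ and $Y$, an $(X,Y)$-*diagram* is a perfect matching of a top row of dots $i$ ($i\in X$) and a bottom row of dots $l'$ ($l\in Y$). Its edges are *top arcs*, *bottom arcs* and *through arcs*. Let $B(X,Y)$ be the set of symbols $x^jd$, where $j\ge0$ and $d$ is an $(X,Y)$-diagram. The arcs of $x^jd$ are those of $d$. The product $pq$ of $p\in B(X,Y)$ and $q\in B(Y,Z)$ is formed by placing $p$ above $q$ and replacing each closed loop by a factor $x$.

**Definition 1.1.** Fix $r\ge1$, a field $F$ and $\delta\in F$. Put $M=B(X,X)$ for $X=\{1,\dots,r\}$. Let $H\subseteq B_r(\delta)$ be the image of $M$ under $x^jd\mapsto\delta^jd$.

If $\delta$ is non-zero and not a root of unity, then $H\cong M$. If $\delta$ has finite order $o$, the exponent of $x$ is read modulo $o$. If $\delta=0$, the ideal $xM$ is collapsed to $0$. The diagrams having only through arcs form the symmetric group $\Sigma_r$.

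**Remark 1.2.** The following facts are immediate from the definition of the product.

(i) Every top arc of $p$ is a top arc of $pq$. If $q$ has no top arcs, then $pq$ has no further top arcs.

(ii) Let $Y\subseteq X$ and let $E$ be a perfect matching of $X\setminus Y$. Denote by $e_E\in B(X,Y)$ the diagram with top arcs $E$ and through arcs $\{y,y'\}$ for $y\in Y$. Then $e_Ep$ is $p$ with the arcs $E$ added to its top row. Thus $e_E$ can be cancelled on the left, and an element has the form $e_Ep$ if and only if its top arcs include $E$.

(iii) Interchanging the two rows, $p\mapsto p^\flat$, reverses products.

### 1.2. Chains and distance

**Definition 1.3.** A *chain of length $k$* from $a$ to $b$, in $M$ or in $H$, is a sequence $a=a_0,\dots,a_k=b$ with $a_{i-1}=u_iv_i$ and $a_i=v_iu_i$ for some $u_i,v_i$ in the monoid. The elements $a,b$ are *$(uv,vu)$-conjugate* if such a chain exists. Put $\operatorname{dist}(a,b)=0$ if $b=\sigma^{-1}a\sigma$ for some $\sigma\in\Sigma_r$. Otherwise let $\operatorname{dist}(a,b)$ be the least length of a chain, or $\infty$ if there is none. A subscript $M$ or $H$ indicates the monoid.

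Conjugation by $\sigma$ is a step, and it can be absorbed into any other step by replacing $u,v$ with $\sigma^{-1}u,v\sigma$. Chains can also be lengthened by trivial steps. Hence $\operatorname{dist}$ satisfies the triangle inequality, and for $k\ge1$ we have $\operatorname{dist}(a,b)\le k$ if and only if there is a chain of length $k$.

## 2. $\Sigma_r$-conjugacy classes

We consider words in the letters ${\uparrow}$ and ${\downarrow}$, which have the values $+1$ and $-1$. The word $w^*$ is obtained by reading $w$ backwards and interchanging the two letters.

**Definition 2.1.** A *necklace* is a word, taken up to cyclic rotation and $w\mapsto w^*$. The empty necklace is denoted by $\varnothing$. The *winding number* of a necklace is the absolute value of the sum of its letters. A *profile* is a finite multiset of necklaces, and its *size* is its total number of letters.

**Definition 2.2.** Let $a=x^jd\in B(X,X)$. Add to $d$ an edge $\{i,i'\}$ for each $i\in X$, so that the graph becomes a union of disjoint cycles. Travel around each cycle. Record ${\uparrow}$ when an added edge is traversed from $i'$ to $i$, record ${\downarrow}$ when it is traversed from $i$ to $i'$, and *label* this letter by $i$. The resulting necklaces, together with $j$ empty necklaces, form the profile $P(a)$. The multiset of their winding numbers, including zeros, is the *cycle type* of $a$.

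**Proposition 2.3.** *The labelled profile determines $a$, and every profile whose letters are labelled bijectively by $X$ occurs. In particular, two elements of $M$ are $\Sigma_r$-conjugate if and only if they have the same profile.*

*Proof.* A letter ${\uparrow}$ with label $i$ is entered at $i'$ and left at $i$, and a letter ${\downarrow}$ is entered at $i$ and left at $i'$. The edges of $d$ join the exit of each letter to the entry of the next. This rule recovers $d$, and it defines a perfect matching for any labelled profile. Conjugation by a permutation changes only the labels. ∎

**Remark 2.4.** Two consecutive letters ${\uparrow}{\downarrow}$ correspond to a top arc, ${\downarrow}{\uparrow}$ to a bottom arc, and two equal letters to a through arc. So the profile is a re-encoding of Shalile's generalized cycle type, Proposition 2.3 is [Sh, Theorem 2.6], and our cycle type is that of [Ra, Sh]. Notice that $P(a^\flat)$ is obtained from $P(a)$ by interchanging the two letters.

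**Lemma 2.5.** *Let $a\in B(X,X)$, $i\in X$ and $k\ge1$. Read the necklace containing the label $i$ periodically, starting at that letter, in the direction in which it is ${\uparrow}$. Then $i$ lies on a top arc of $a^k$ if and only if the partial sums return to $0$ before reaching $k+1$.*

*Proof.* Stack $k$ copies of $a$ and follow the strand which starts at the top dot $i$. While the partial sum is $s\in\{1,\dots,k\}$, the strand is in the $s$th copy. It leaves at the top when $s=0$ and at the bottom when $s=k+1$. ∎

## 3. Chains of prescribed length

### 3.1. Cores and couplings

**Definition 3.1.** A *hill* is a word with sum $0$ and non-negative partial sums. It is a *$k$-hill* if its partial sums are at most $k$. A *$k$-valley* is a $k$-hill with the two letters interchanged. The empty word is allowed.

A necklace $c$ is a *$k$-core* of the ordered pair of necklaces $(w,w')$ if the three necklaces have representatives
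$$c=c_1\cdots c_p,\qquad w=h_0c_1h_1\cdots c_ph_p,\qquad w'=h'_0c_1h'_1\cdots c_ph'_p,$$
where the $c_i$ are letters, the $h_i$ are $k$-hills and the $h_i'$ are $k$-valleys. We say that $w$ arises from $c$ by *inserting $k$-hills*, and $w'$ by *inserting $k$-valleys*.

Both $k$-hills and $k$-valleys are closed under concatenation and under $*$. Hence these notions do not depend on the representative of $c$.

**Definition 3.2.** A *$k$-coupling* of $(w,w')$ is a pair of functions $f,g:\{0,\dots,N\}\to\mathbb Z$, with $N\geq 0$ and all increments in $\{-1,0,1\}$, such that:

(a) the non-zero increments of $f$ spell a representative of $w$, and those of $g$ spell a representative of $w'$;

(b) $f(N)-f(0)=g(N)-g(0)$;

(c) $0\le f-g\le k$.

We can now state the main result.

**Theorem 3.3.** *For $a,b\in M$ and $k\ge1$, the following are equivalent.*

(i) *There is a chain of length $k$ from $a$ to $b$.*

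(ii) *There are $u,v\in M$ with $au=ub$, $va=bv$, $uv=a^k$ and $vu=b^k$.*

(iii) *There is $u\in M$ with $au=ub$, $a^k\in uM$ and $b^k\in Mu$.*

(iv) *The necklaces of $P(a)$ can be paired bijectively with those of $P(b)$ so that every pair has a $k$-core.*

(v) *They can be paired bijectively so that every pair has a $k$-coupling.*

For $k=0$, both (iv) and (v) say that $P(a)=P(b)$. Thus $\operatorname{dist}_M(a,b)$ is the least $k\ge0$ for which either of them holds.

**Example 3.4.** Take $k=1$. Then $a=uv$ and $b=vu$ for some $u,v\in M$ if and only if one obtains the same profile by erasing some disjoint factors ${\uparrow}{\downarrow}$ from $P(a)$ and some disjoint factors ${\downarrow}{\uparrow}$ from $P(b)$. For instance, diagrams with profiles $\{{\uparrow}{\uparrow}{\downarrow}{\downarrow}\}$ and $\{{\uparrow}{\downarrow}{\uparrow}{\downarrow}\}$ are one step apart, with core ${\uparrow}{\downarrow}$.

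The proof of the theorem occupies the rest of this section.

### 3.2. From intertwiners to cores

**Lemma 3.5.** *Let $a\in B(X,X)$, $e=e_E\in B(X,Y)$ and $c\in B(Y,Y)$ satisfy $ae=ec$. Suppose that every dot of $X\setminus Y$ lies on a top arc of $a^k$. Then the necklaces of $P(a)$ can be paired with those of $P(c)$ so that each arises from its partner by inserting $k$-hills.*

*Proof.* We first show, by induction on $|E|$, that the labelled profile of $c$ is obtained from that of $a$ by successively erasing cyclic factors ${\uparrow}{\downarrow}$ with labels in $X\setminus Y$. If $E$ is empty, then $a=c$.

Otherwise, choose $j\ge1$ minimal such that some $i\in X\setminus Y$ lies on a top arc of $a^j$. Suppose that $j>1$. Then $a$ joins $i$ to a bottom dot $l'$. Since $i$ lies on a top arc of $ec=ae$, we have $l\notin Y$. The dot $l$ lies on a top arc of $a^{j-1}$, for otherwise $i$ would lie on a through arc of $a\cdot a^{j-1}$. This contradicts the choice of $j$.

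So $i$ lies on a top arc $\alpha$ of $a$. It is also a top arc of $ae=ec$, whence $\alpha\in E$. Write $e=e_1e_2$ with $e_1=e_{\{\alpha\}}$ and $e_2=e_{E\setminus\{\alpha\}}$. By Remark 1.2 we have $a=e_1p$ for some $p$. Put $a_1=pe_1$, so that $ae_1=e_1a_1$. Cancelling $e_1$ in $ae=ec$ gives $a_1e_2=e_2c$. Moreover, $a^ke_1=e_1a_1^k$ shows that the dots on the arcs of $E\setminus\{\alpha\}$ lie on top arcs of $a_1^k$. The induction hypothesis therefore applies to $a_1$.

The element $a_1$ is obtained from $a$ by deleting $\alpha$ and joining the two bottom dots below its ends. On the labelled profile this erases the factor ${\uparrow}{\downarrow}$ belonging to $\alpha$. If that factor was a whole necklace, a loop is created and the necklace becomes $\varnothing$. This completes the induction.

Now reinsert the erased factors in reverse order. Inserting ${\uparrow}{\downarrow}$ into a hill gives a hill. So each necklace of $P(a)$ has the form $h_0c_1h_1\cdots c_ph_p$, where $c_1\cdots c_p$ is its partner and the $h_s$ are hills with labels in $X\setminus Y$. Cut each $h_s$ at its returns to $0$. Every piece starts with a letter ${\uparrow}$ whose label lies on a top arc of $a^k$. By Lemma 2.5 the piece is a $k$-hill, and hence so is $h_s$. ∎

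**Proposition 3.6.** *Let $a,b\in M$ and let $d$ be a diagram with $ad=db$. Suppose that the top arcs of $d$ are top arcs of $a^k$, and that the bottom arcs of $d$ are bottom arcs of $b^k$. Then condition* (iv) *of Theorem 3.3 holds.*

*Proof.* Let $E$ be the set of top arcs of $d$. Write $d=em$, where $e=e_E$ and $m$ has no top arcs. The top arcs of $aem=emb$ include $E$, and by Remark 1.2(i) so do those of $ae$. Hence $ae=ec$ for some $c$. Cancelling $e$ in $ecm=emb$ gives $cm=mb$.

By Lemma 3.5, $P(a)$ arises from $P(c)$ by inserting $k$-hills. We also have $b^\flat m^\flat=m^\flat c^\flat$. The diagram $m^\flat$ has no bottom arcs, so after renaming its bottom row it has the form $e_{E'}$. The arcs in $E'$ are top arcs of $(b^\flat)^k$. By the same lemma, $P(b^\flat)$ arises from $P(c^\flat)$ by inserting $k$-hills. By Remark 2.4, this means that $P(b)$ arises from $P(c)$ by inserting $k$-valleys. The necklaces of $P(c)$ are the required cores. ∎

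### 3.3. From couplings to chains

Call a coupling *reduced* if exactly one of $f$ and $g$ moves at each step, and $\min(f-g)=0$. For $k\geq1$, every $k$-coupling can be made reduced, as follows.

First delete the steps at which neither function moves. Next split each step at which both move into two steps. If they move in opposite directions, either order preserves (c). If they move in the same direction and $f-g=s$, the two orders give the intermediate values $s+1$ and $s-1$, and one of these lies in $[0,k]$. Finally subtract a constant from $f$.

**Proposition 3.7.** *In Theorem 3.3,* (v) *implies* (i).

*Proof.* We use induction on $k$ and assume that all the couplings are reduced.

*The case $k=1$.* Each step of a coupling is either an $f$-step, which is a letter of $P(a)$, or a $g$-step, which is a letter of $P(b)$. It carries the label of that letter. Identify the times $0$ and $N$, so that the steps lie on a circle and the times are the gaps between them. On the gaps, $f-g$ takes the values $0$ and $1$ alternately. Thus every step is adjacent to one gap of each value.

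We construct $u$ and $v$. To the $f$-step labelled $i$ assign the top dot $i$ of $u$ and the bottom dot $i'$ of $v$. To the $g$-step labelled $l$ assign the bottom dot $l'$ of $u$ and the top dot $l$ of $v$. Each gap of value $1$ defines an edge of $u$, joining the dots of its two adjacent steps. Each gap of value $0$ defines an edge of $v$ in the same way. This gives two diagrams. Multiply $u$ by $x$ once for each coupling with $N=0$.

Place $u$ above $v$ and join the bottom row of $v$ to the top row of $u$. The cycles of this graph are our circles. An $f$-step ${\uparrow}$ leads from value $0$ to value $1$, that is, from the bottom of $v$ to the top of $u$. An $f$-step ${\downarrow}$ does the opposite. So the $f$-steps spell the labelled profile of $uv$, a circle without $f$-steps being a closed loop of this product. By Proposition 2.3, $uv=a$. Similarly, a $g$-step ${\uparrow}$ leads from the bottom of $u$ to the top of $v$, so the $g$-steps spell the labelled profile of $vu$. Hence $vu=b$.

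*The case $k\ge2$.* For each coupling put
$$m^-=\Big\lfloor\frac{f+g}2\Big\rfloor,\qquad m^+=\Big\lceil\frac{f+g}2\Big\rceil .$$
Both functions have the same total increment as $f$ and $g$. At each step $f+g$ changes by $\pm1$, so exactly one of $m^-$ and $m^+$ moves, and it moves by $\pm1$.

All the couplings together have $2r$ steps. We can therefore choose one sign, the same for all couplings, such that the functions $m=m^{\pm}$ move $r'\le r$ times in total. The length of a word is congruent to its sum modulo $2$, so $r'\equiv r\pmod 2$. Furthermore,
$$0\le f-m\le k_1,\qquad 0\le m-g\le k_2,$$
where $k_1,k_2$ are $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ in an order which depends only on the chosen sign. In particular, $k_1,k_2\geq1$ and $k_1+k_2=k$.

As $r\ge1$, some coupling has $N\geq1$. Since it is reduced, $f-g=1$ at some time, and at that time $m$ equals $f$ or $g$. Insert there $r-r'$ new steps, during which $f$ and $g$ stay constant and $m$ alternates between their two values. The displayed inequalities remain true, and $m$ returns to its previous value because $r-r'$ is even.

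The functions $m$ now spell a profile of size exactly $r$. By Proposition 2.3 it equals $P(c)$ for some $c\in M$. The pairs $(f,m)$ show that (v) holds for $a,c$ and $k_1$, and the pairs $(m,g)$ show that it holds for $c,b$ and $k_2$. By induction we obtain two chains, which together have length $k$. ∎

### 3.4. Proof of Theorem 3.3

(i)$\Rightarrow$(ii). Put $u=u_1\cdots u_k$ and $v=v_k\cdots v_1$. We have $a_{i-1}u_i=u_ia_i$ and $v_ia_{i-1}=a_iv_i$, so $au=ub$ and $va=bv$. Also
$$uv=u_1\cdots u_{k-1}\,a_{k-1}\,v_{k-1}\cdots v_1=a\,u_1\cdots u_{k-1}v_{k-1}\cdots v_1,$$
and $uv=a^k$ follows by induction. Symmetrically, $vu=b^k$.

(ii)$\Rightarrow$(iii). This is clear.

(iii)$\Rightarrow$(iv). Write $u=x^jd$ and cancel $x^j$ in $au=ub$. By Remark 1.2, the diagram $d$ satisfies the hypotheses of Proposition 3.6.

(iv)$\Rightarrow$(v). Use the notation of Definition 3.1 and start with $f=g=0$. Let $f$ traverse $h_0$ while $g$ waits. Then let $g$ traverse $h'_0$ while $f$ waits. Then let both traverse $c_1$, and continue in this way. Throughout, $0\le f-g\le k$.

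(v)$\Rightarrow$(i). This is Proposition 3.7. ∎

**Remark 3.8.** Condition (v) can be tested in polynomial time, in the manner of Fréchet distance computations [AG]. Run through the representatives $w,w'$ of two necklaces having equal sums, and through the offsets $s\in\{0,\dots,k\}$. A $k$-coupling exists if and only if, for one such choice, there is a monotone lattice path from $(0,0)$ to $(|w|,|w'|)$ whose points $(i,j)$ satisfy
$$0\le s+(w_1+\dots+w_i)-(w'_1+\dots+w'_j)\le k .$$
It then remains to look for a perfect matching in a bipartite graph. By the next section, only $k\le r/2$ needs to be considered.

## 4. Distances in $H$

### 4.1. The depth of a necklace

Represent a necklace by a word $w$ with sum $n\ge0$. Its *depth* $\operatorname{dep}(w)$ is the largest $s\ge0$ such that the periodic word $www\cdots$ has a factor with sum $-s$. This does not depend on the representative: for $n=0$ it is the difference between the largest and the smallest partial sum. Let $\operatorname{dep}(a)$ be the largest depth of a necklace in $P(a)$, and put
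$$Z_{n,t}={\uparrow}^{n+t}{\downarrow}^t .$$

**Lemma 4.1.** *Let $w$ be a necklace with winding number $n$ and length $n+2t$.*

(i) *If $\operatorname{dep}(w)\le k$, then $w$ arises from ${\uparrow}^n$ by inserting $k$-hills, and also by inserting $k$-valleys.*

(ii) *If $(w,w')$ has a $k$-coupling, then $w'$ has winding number $n$ and $|\operatorname{dep}(w)-\operatorname{dep}(w')|\le k$.*

(iii) *We have $\operatorname{dep}(w)\le t$, with equality if and only if $w=Z_{n,t}$.*

*Proof.* (i) Take a representative with sum $n$, and rotate it to start at a minimum of its partial sums. All partial sums are then non-negative. Cutting at the last visits to $0,\dots,n-1$ gives $w=h_0{\uparrow}h_1\cdots{\uparrow}h_n$ with hills $h_i$. A hill which reaches height $s$ contains a factor with sum $-s$, so the $h_i$ are $k$-hills. Writing words backwards, without interchanging the letters, preserves sum and depth and turns hills into valleys. This gives the second statement.

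(ii) The winding numbers agree by Definition 3.2(b). Reversing time if necessary, assume that the common sum is non-negative. Extend $f$ and $g$ by repeating their increments. Then $f-g$ stays in $[0,k]$, so $f(i)-f(j)$ and $g(i)-g(j)$ differ by at most $k$ for all $i\le j$.

(iii) Removing a full period from a factor does not increase its sum, so it suffices to consider factors of length at most $|w|$. Such a factor contains at most $t$ letters ${\downarrow}$. Its sum is $-t$ exactly when it is ${\downarrow}^t$. ∎

**Corollary 4.2.** *Two elements $a,b\in M$ are $(uv,vu)$-conjugate if and only if they have the same cycle type. In that case*
$$|\operatorname{dep}(a)-\operatorname{dep}(b)|\le\operatorname{dist}_M(a,b)\le\max\{\operatorname{dep}(a),\operatorname{dep}(b)\}.$$

*Proof.* Apply Theorem 3.3. Lemma 4.1(ii) gives necessity and the lower bound. Lemma 4.1(i) provides the cores ${\uparrow}^n$, which give sufficiency and the upper bound. ∎

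### 4.2. Non-zero parameter

**Theorem 4.3.** *Let $\delta\ne0$, $a,b\in H$ and $k\ge1$. Conditions* (i), (ii) *and* (iii) *of Theorem 3.3, read in $H$, are equivalent. They hold if and only if some preimages $\hat a,\hat b\in M$ satisfy* (iv). *Consequently*
$$\operatorname{dist}_H(a,b)=\min_{\hat a,\hat b}\operatorname{dist}_M(\hat a,\hat b).$$
*If $\hat a,\hat b\in x^rM$ are preimages with the same cycle type, then they attain the minimum.*

*Proof.* The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold in every monoid. Assume (iii), with $u=\delta^jd$. As $\delta\neq0$, we have $ad=db$ in $H$. For arbitrary preimages, $\hat ad$ and $d\hat b$ therefore differ by a factor $x^s$ with $s\geq 0$ and $\delta^s=1$. After multiplying one of the preimages by $x^s$, we have $\hat ad=d\hat b$ in $M$. The hypotheses on arcs in Proposition 3.6 involve only the underlying diagrams, so they follow from (iii). Hence $\hat a,\hat b$ satisfy (iv). Conversely, (iv) gives a chain in $M$, whose image is a chain in $H$.

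For the last statement, take a pairing for preimages which attain the minimum, and discard its pairs $(\varnothing,\varnothing)$. At most $r$ empty necklaces remain on each side. Preimages in $x^rM$ with the same cycle type have equally many necklaces, and each has at least $r$ empty ones. So the pairing extends to them by adding pairs $(\varnothing,\varnothing)$. ∎

In particular, if $\delta$ has finite order $o$, then a class in $H$ is determined by the non-zero parts of the cycle type and the number of zeros modulo $o$, as in [Sh].

### 4.3. Parameter zero

Let $\delta=0$, so that $H$ consists of $0$ and the diagrams. For a diagram $a$, let $\zeta(a)$ be the least depth of a necklace of winding number $0$ in $P(a)$. Put $\zeta(a)=\infty$ if there is no such necklace, or if $P(a)$ consists of a single necklace.

**Theorem 4.4.** *Let $\delta=0$. For all diagrams $a$ and $b$,*
$$\operatorname{dist}_H(a,0)=\zeta(a),\qquad \operatorname{dist}_H(a,b)=\min\{\operatorname{dist}_M(a,b),\ \zeta(a)+\zeta(b)\}.$$

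*Proof.* If $uv\neq0$ in $H$, then $u$ and $v$ are diagrams and their product in $M$ has no loops. Hence a chain in $H$ which starts at a diagram lifts to $M$, up to and including its first visit to $0$. Conversely, chains in $M$ map to chains in $H$. Both formulas therefore follow once we show that
$$\min_{c\in xM}\operatorname{dist}_M(a,c)=\zeta(a).$$

Suppose that $\operatorname{dist}_M(a,c)=k<\infty$ with $c\in xM$. The profile $P(c)$ contains an empty necklace and a non-empty one, so $P(a)$ has at least two necklaces. By Lemma 4.1(ii), the partner of the empty necklace has winding number $0$ and depth at most $k$. Thus $\zeta(a)\le k$.

Conversely, let $k=\zeta(a)<\infty$ be attained at $w$. Then $k\ge1$, because $a$ is a diagram. Replace $w$ by $\varnothing$, and insert the $1$-valley $({\downarrow}{\uparrow})^{|w|/2}$ into another necklace of $P(a)$. The result is the profile of some $c\in xM$. By Lemma 4.1(i), the pair $(w,\varnothing)$ has the $k$-core $\varnothing$. Every other necklace of $P(a)$ is a $k$-core of its own pair. So $\operatorname{dist}_M(a,c)\le k$. ∎

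**Remark 4.5.** For $\delta=0$ there is thus one class for each cycle type without zeros, one class for the cycle type $(0)$ if $r$ is even, and the class of $0$, which contains everything else. In [Sh, Corollary 7.2(iii)] the diagrams of type $(0)$ are placed in the class of $0$. The smallest counterexample is $r=2$. Here $H$ is commutative, so the diagram $e$ with two horizontal arcs is conjugate only to itself.

Since $e^2=0$, the pair $e,0$ satisfies condition (ii) of Theorem 3.3 in $H$, with $k=2$ and $u=v=0$. The hypothesis $\delta\ne0$ in Theorem 4.3 is therefore necessary.

## 5. Diameters of conjugacy classes

The *diameter* of a class is the largest distance between two of its elements. We write cycle types as $(\mu,0^l)$, where $\mu$ lists the non-zero parts, and we put $t=(r-|\mu|)/2$.

**Theorem 5.1.** *A class of $H$ with $t=0$, other than the class of $0$, has diameter $0$. The remaining diameters are as follows.*

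(i) *Let $\delta$ be non-zero and not a root of unity. The class of type $(\mu,0^l)$ has diameter $t-1$ if all parts of $(\mu,0^l)$ are equal, and diameter $t$ otherwise.*

(ii) *Let $\delta$ be a root of unity. A class has diameter $t-1$ if $\mu$ is empty, and diameter $t$ otherwise.*

(iii) *Let $\delta=0$ and $r\ge2$. The class of $0$ has diameter $r-2$. The other classes have the diameters given in* (i).

*Proof.* Represent all necklaces by words with non-negative sum. A profile of the given type then has $t$ letters ${\downarrow}$ in total. If $t=0$, the cycle type determines the profile, and the diameter is $0$. Let $t\ge1$.

(i) By Lemma 4.1(iii) and Corollary 4.2, the diameter is at most $t$. For a part $n$ of the cycle type, possibly zero, let $a_n$ be an element of the class with one necklace $Z_{n,t}$ and no letters ${\downarrow}$ elsewhere.

Suppose that there are two different parts $n$ and $n'$. In a pairing for $a_n$ and $a_{n'}$, the necklace $Z_{n,t}$ must be paired with ${\uparrow}^n$. Their depths are $t$ and $0$, so the distance is $t$ by Lemma 4.1(ii).

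Now suppose that all parts equal $n$. Replacing $Z_{n,t}$ in $P(a_n)$ by ${\uparrow}^n({\uparrow}{\downarrow})^t$ gives an element of depth $1$. Hence the diameter is at least $t-1$.

For the opposite inequality, let $a$ and $b$ lie in the class. If both have depth less than $t$, use Corollary 4.2. If both have depth $t$, then both have the profile $P(a_n)$, by Lemma 4.1(iii). We may therefore assume that $P(b)=P(a_n)$ and $1\le\operatorname{dep}(a)\le t-1$.

Choose a necklace $w$ of $a$ with positive depth. In the decomposition of $w$ given by Lemma 4.1(i), some hill is non-empty. This hill can be written as ${\uparrow}h{\downarrow}h'$ with $(t-1)$-hills $h$ and $h'$. So $w$ arises from $Z_{n,1}$ by inserting $(t-1)$-hills. On the other hand, $Z_{n,t}$ arises from $Z_{n,1}$ by inserting the valley ${\downarrow}^{t-1}{\uparrow}^{t-1}$ after the letter ${\downarrow}$. Thus $(w,Z_{n,t})$ has a $(t-1)$-core. All the other pairs have the $(t-1)$-core ${\uparrow}^n$. Hence $\operatorname{dist}(a,b)\le t-1$.

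(ii) Choose $l>2r$ in the residue class which belongs to the given class. A profile has at most $r$ non-empty necklaces. So every element of the given class has a preimage of type $(\mu,0^l)$, and all elements of this type lie in $x^rM$. By Theorem 4.3, the diameter equals that of the class $(\mu,0^l)$ in $M$. All parts of this type are equal exactly when $\mu$ is empty.

(iii) Outside the class of $0$ we have $\zeta=\infty$, so the distances are those of $M$ by Theorem 4.4. Now let $a$ be a diagram in the class of $0$. Then $P(a)$ has a necklace of winding number $0$, whose length is even and less than $r$.

If $r$ is even, Lemma 4.1(iii) gives $\zeta(a)\le(r-2)/2$. If $r$ is odd, it gives $\zeta(a)\le(r-1)/2$, with equality only for the profile $\{{\uparrow},Z_{0,(r-1)/2}\}$. So two diagrams $a,b$ in the class either are $\Sigma_r$-conjugate or satisfy $\zeta(a)+\zeta(b)\le r-2$. Also $\zeta(a)\le r-2$. The diameter is therefore at most $r-2$.

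For $r\ge4$ consider the following two profiles:
$$\{{\uparrow}{\uparrow},Z_{0,(r-2)/2}\}\ \text{ and }\ \{{\uparrow},{\uparrow},Z_{0,(r-2)/2}\}\qquad(r\text{ even}),$$
$$\{{\uparrow},Z_{0,(r-1)/2}\}\ \text{ and }\ \{{\uparrow}{\uparrow}{\uparrow},Z_{0,(r-3)/2}\}\qquad(r\text{ odd}).$$
They have different cycle types, so by Theorem 4.4 their distance is the sum of their values of $\zeta$, which is $r-2$. For $r=3$, the profile $\{{\uparrow},{\uparrow}{\downarrow}\}$ is at distance $1$ from $0$. For $r=2$ the upper bound is $0$. ∎

**Corollary 5.2.** *Let $r\ge2$. The largest diameter of a class in $H$ is $\lfloor(r-1)/2\rfloor$ if $\delta\ne0$, and $r-2$ if $\delta=0$. The relation $\{(uv,vu):u,v\in H\}$ is transitive if and only if $r\le4$ in the first case, and if and only if $r\le3$ in the second.*

*Proof.* If $\mu$ is non-empty, then $t\le\lfloor(r-1)/2\rfloor$. If $\mu$ is empty, then $r$ is even and $t-1=\lfloor(r-1)/2\rfloor$. For $\delta\ne0$ the bound is attained by the type $(1,0)$ when $r$ is odd and by the type $(0)$ when $r$ is even. For $\delta=0$, notice that $r-2\ge\lfloor(r-1)/2\rfloor$. Finally, the relation is transitive exactly when all diameters are at most $1$. ∎

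## 6. Implications for representations

By Flanders' theorem [Fl], the Jordan forms of two square matrices decide whether they can be written as $UV$ and $VU$. The situation in $H$ is different. Elements which have similar images in every representation, called linear conjugates by Steinberg [St], can be almost as far apart as Corollary 5.2 allows.

**Proposition 6.1.** *Let $\delta\ne0$ and $r=2t+3$ with $t\ge1$. Let $a$ and $b$ be diagrams with profiles $\{Z_{2,t},{\uparrow}\}$ and $\{{\uparrow}{\uparrow},Z_{1,t}\}$. Then $\rho(a)$ and $\rho(b)$ are similar for every matrix representation $\rho$ of $B_r(\delta)$, but $\operatorname{dist}_H(a,b)=(r-3)/2$.*

*Proof.* For any choice of preimages, $Z_{2,t}$ must be paired with ${\uparrow}{\uparrow}$. The distance is therefore $t$, by Lemma 4.1(ii), Corollary 4.2 and Theorem 4.3.

Take $u$ and $v$ as in condition (ii) of Theorem 3.3, with $k=t$. Then $\rho(u)$ restricts to an intertwining isomorphism between the invertible parts of the Fitting decompositions of $\rho(a)$ and $\rho(b)$.

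By Lemma 2.5, both $a^j$ and $b^j$ have $\min\{j,t\}$ top arcs. Hence $b^j$ is a non-zero scalar multiple of $\sigma a^j\tau$ for some $\sigma,\tau\in\Sigma_r$. It follows that $\rho(a)^j$ and $\rho(b)^j$ have the same rank for all $j$. So the nilpotent parts are similar as well. ∎
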